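\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Do}{\R^{2d}}
\newcommand{\sd}{S^{d-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{{\,\rm d}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[The local limit of fuzzy Boltzmann equations]{A short proof of the local limit for fuzzy Boltzmann equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boltzmann equation, delocalised collision, renormalised solution}
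\subjclass[2020]{35Q20, 82C40}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of a theorem of Erbar and He: as the range of the collisions shrinks, solutions of the fuzzy Boltzmann equation converge strongly, along a subsequence, to a renormalised solution of the Boltzmann equation that satisfies the entropy inequality. We reduce the compactness of the collision terms to the case of free flows, where it follows from the Riemann--Lebesgue lemma.
\end{abstract}

\maketitle

\section{Introduction}
The density of a dilute gas in dimension $d\ge2$ is governed by the inhomogeneous Boltzmann equation
\begin{equation}\label{IBE}
\partial_tf+v\cdot\nabla_xf=Q^+(f,f)-fL(f),\quad (t,x,v)\in[0,T]\times\Do .
\end{equation}
The gain term and the collision frequency act on the velocity variable only:
\begin{align*}
Q^+(u,w)(v)&=\int_{\R^d\times\sd}B(v-v_*,\omega)\,u(v')w(v_*')\dd v_*\dd\omega,\\
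L(w)(v)&=\int_{\R^d\times\sd}B(v-v_*,\omega)\,w(v_*)\dd v_*\dd\omega,
\end{align*}
where $v'=v-\jb{v-v_*,\omega}\omega$ and $v_*'=v_*+\jb{v-v_*,\omega}\omega$.

Finite mass, energy and entropy do not make the right-hand side of \eqref{IBE} locally integrable. DiPerna and Lions \cite{DL89} overcame this by dividing it by $1+f$, and constructed global renormalised solutions with the help of velocity averaging \cite{GLPS88}. They proved the entropy inequality in \cite{DL91}. Lions \cite{Lio94} then showed, using Fourier integral operators, that $Q^+$ is smoothing, and deduced that strong $L^1$ convergence propagates from the initial data to the solutions. Other proofs of the smoothing property are given in \cite{Wen94,BD98,Lu98}.

Another way to tame the collision term is to let particles collide at a distance, as in the models of Morgenstern \cite{Mor55} and Povzner \cite{Pov62}. One then asks whether \eqref{IBE} is recovered when the distance tends to zero. For the Enskog equation this was studied by Arkeryd and Cercignani \cite{AC89}. For the fuzzy Boltzmann equation of \cite{EH24} it was answered by Erbar and He \cite{EH25}. This article gives a simpler proof of their theorem.

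\subsection{Fuzzy Boltzmann equation}
Write $\jb{x}=(1+|x|^2)^{1/2}$. Let $\kappa$ be the probability density on $\R^d$ proportional to $e^{-\jb{x}}$, and let $\kappa^\sigma(x)=\sigma^{-d/2}\kappa(x/\sqrt\sigma)$ for $\sigma\in(0,1)$. In the fuzzy model, particles at $x$ and $x_*$ collide at a rate proportional to $\kappa^\sigma(x-x_*)$. Integrating over $x_*$ puts the equation in the form
\begin{equation}\label{FBE}
\partial_tf^\sigma+v\cdot\nabla_xf^\sigma=Q^+(f^\sigma,g^\sigma)-f^\sigma L(g^\sigma),\quad g^\sigma=f^\sigma*_x\kappa^\sigma .
\end{equation}

\subsection{Main results}
We denote by $L^1_{2,2}(\Do)$ the $L^1$ space with weight $\jb{x}^2+\jb{v}^2$, and by $\cH(f)=\int_{\Do}f\log f$ the entropy. Let
\[
j(a,b)=(a-b)\log\frac ab,\qquad j(0,0)=0,\qquad j(a,0)=j(0,a)=+\infty\quad(a>0).
\]
This function is non-negative, convex and lower semicontinuous on $[0,\infty)^2$. The entropy dissipations of \eqref{FBE} and \eqref{IBE} are
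\begin{align*}
\cD^\sigma(f)&=\frac14\int_{\R^{4d}\times\sd}\kappa^\sigma(x-x_*)\,B\,j\big(f(x,v')f(x_*,v_*'),f(x,v)f(x_*,v_*)\big),\\
\cD(f)&=\frac14\int_{\R^{3d}\times\sd}B\,j\big(f(x,v')f(x,v_*'),f(x,v)f(x,v_*)\big),
\end{align*}
where $B=B(v-v_*,\omega)$ and $0\cdot\infty=0$. The following is \cite[Theorem 1.1]{EH25}.

\begin{theorem}\label{thm:main}
Let $B$ satisfy Assumption~\ref{CK}, and let $0\le f_0\in L^1_{2,2}(\Do)$ with $\cH(f_0)<+\infty$. For $\sigma\in(0,1)$, let $f^\sigma$ be a weak solution of \eqref{FBE} with initial value $f_0$. Suppose that, with $C$ independent of $\sigma$,
\begin{align}
\sup_{t\in[0,T]}\int_{\Do}\big(1+|x|^2+|v|^2+|\log f^\sigma_t|\big)f^\sigma_t\dd x\dd v&\le C,\label{hyp:1}\\
\int_0^T\cD^\sigma(f^\sigma_t)\dd t&\le C.\label{hyp:2}
\end{align}
Then every sequence $\sigma_n\to0$ has a subsequence along which
\[
f^{\sigma_n}\to f\quad\text{in}\quad C([0,T];L^1(\Do)),
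\]
where $f\in L^\infty([0,T];L^1_{2,2}(\Do))$ is a renormalised solution of \eqref{IBE} with initial value $f_0$. Moreover,
\begin{equation}\label{ineq:H}
\cH(f_t)-\cH(f_0)+\int_0^t\cD(f_s)\dd s\le0\quad\forall t\in[0,T].
\end{equation}
\end{theorem}

The solution concepts are recalled in Definition~\ref{def:sols}. For the existence of such $f^\sigma$, which plays no role in the proof, see \cite{EH24,EH25}. The condition $d\ge2$ is implicit in \cite{EH25}, where a gain of $(d-1)/2$ derivatives is used. For $d=1$ the right-hand side of \eqref{IBE} vanishes.

The proof in \cite{EH25} adapts \cite{DL89,Lio94}. It establishes the weak compactness of the solutions, of the renormalised collision terms and of their convolutions, and identifies weak limits of products. It relies on three substantial quoted results: the $L^1$ velocity averaging theorem, Lions' Sobolev estimate for $Q^+$, and Lions' convergence theorem for transport equations.

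We keep Lions' plan of proving first that the gain term converges in measure. We use none of these three results, and we never take a weak limit of the solutions or of a nonlinear term. The argument has three steps.
\begin{enumerate}
\item Mass conservation and a bound on the loss term show that $f^\sigma$ is close in $L^1$ to a piecewise free flow. Since $Q^+$ is continuous from weighted $L^1$ into $L^{1/2}$, it suffices to prove compactness for free flows.
\item For free flows, a single Fourier multiplier that vanishes at infinity does the work of both velocity averaging and the smoothing estimate.
\item A differential inequality for $\log(1+f^{\sigma})-\log(1+f^{\tilde\sigma})$ shows directly that a subsequence is Cauchy.
\end{enumerate}

Several ingredients are classical. The comparison of gain and loss in \eqref{comparison} is due to Arkeryd \cite{Ark84}. Writing $Q^+$ through integrals over lines and hyperplanes goes back to Carleman, and Wennberg \cite{Wen94} used this to prove smoothing. Taking the Fourier transform in $(x,v)$ and integrating along $\eta-t\xi$ is the approach to averaging of Bouchut and Desvillettes \cite{BD99}. Step (3) is an $L^1$ contraction estimate of the usual kind, and we pass to the limit in the entropy by convexity, in the spirit of \cite{DL91}.

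In Section~\ref{sec:pre}, we collect definitions and elementary bounds. In Section~\ref{sec:cmpt}, we carry out steps (1) and (2). In Section~\ref{sec:strong}, we carry out step (3) and complete the proof. The Appendix proves the entropy identity at fixed $\sigma$, which is needed only for \eqref{ineq:H}.

\section{Definitions and a priori results}\label{sec:pre}
Subsection~\ref{sec:def} fixes the setting. Subsection~\ref{sec:bounds} contains the bounds used later.

\subsection{Definition of solutions}\label{sec:def}
\begin{assumption}\label{CK}
The kernel $B(z,\omega)$ is a Borel function of $|z|$ and $|\jb{z,\omega}|$, and $0\le B(z,\omega)\le C\jb{z}^\mu$ for some $\mu\in[0,1]$.
\end{assumption}

For fixed $\omega$, the \emph{collision map} $(v,v_*)\mapsto(v',v_*')$ is an involution that preserves Lebesgue measure, $|v-v_*|$ and $B$.

\begin{definition}\label{def:sols}
Let $f\in C([0,T];L^1(\Do))$ be non-negative with $f|_{t=0}=f_0$. It is a \emph{weak solution} of \eqref{FBE} if it satisfies \eqref{FBE} in distributions. It is a \emph{renormalised solution} of \eqref{IBE} if $Q^+(f,f)/(1+f)$ and $fL(f)/(1+f)$ are locally integrable and
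\begin{equation}\label{renorm}
(\partial_t+v\cdot\nabla_x)\beta(f)=\beta'(f)\big(Q^+(f,f)-fL(f)\big)
\end{equation}
holds in distributions for every $\beta\in C^1([0,\infty))$ with $\beta(0)=0$ and $(1+r)\beta'(r)$ bounded.
\end{definition}

This includes the functions $\beta(r)=\alpha^{-1}\log(1+\alpha r)$ used in \cite{EH25}. We set
\[
\Omega=(0,T)\times\Do,\qquad\Omega_R=\Omega\cap\{|v|\le R\},\qquad\|u\|_X=\int_\Omega\jb{v}|u|,
\]
and let $X$ be the corresponding weighted $L^1$ space. The space $L^{1/2}(\Omega_R)$ carries the complete metric $\int_{\Omega_R}|p-\tilde p|^{1/2}$. We also write
\[
u^\sharp(t,x,v)=u(t,x+tv,v),\qquad(Sa)(t,x,v)=a(x-tv,v),
\]
so that $Sa$ is the free flow starting from $a$. The shear $x\mapsto x+tv$ preserves Lebesgue measure and $\Omega_R$. Constants in $\lesssim$ never depend on $\sigma$ or on time.

\subsection{Bounds on the collision terms}\label{sec:bounds}
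\begin{lemma}\label{lem:bilinear}
For $u,w\in X$ and $R>0$, we have
\[
\|L(w)\|_{L^1(\Omega_R)}\lesssim_R\|w\|_X,\qquad\int_{\Omega_R}|Q^+(u,w)|^{1/2}\lesssim_R\|u\|_X^{1/2}\|w\|_X^{1/2}.
\]
In particular, $Q^+:X\times X\to L^{1/2}(\Omega_R)$ is uniformly continuous on bounded sets.
\end{lemma}

\begin{proof}
Since $B\lesssim\jb{v}\jb{v_*}$, we have at each $(t,x)$
\begin{equation}\label{bdd:L}
|L(w)(v)|\lesssim\jb{v}\int_{\R^d}\jb{v_*}|w(v_*)|\dd v_*,
\end{equation}
which gives the first bound. The collision map yields
\begin{equation}\label{bdd:Q}
\int_{\R^d}Q^+(|u|,|w|)\dd v=\int_{\R^d}|u|L(|w|)\dd v\lesssim\int_{\R^d}\jb{v}|u|\dd v\int_{\R^d}\jb{v}|w|\dd v.
\end{equation}
The second bound follows from the Cauchy--Schwarz inequality, first in $v$ on $\{|v|\le R\}$ and then in $(t,x)$. The last claim follows by bilinearity.
\end{proof}

From now on, $f^\sigma$ is as in Theorem~\ref{thm:main}. By \eqref{hyp:1}, $f^\sigma$ and $g^\sigma$ are bounded in $X$. We define
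\begin{gather*}
q^\sigma=Q^+(f^\sigma,g^\sigma),\qquad\ell^\sigma=L(g^\sigma),\\
h^\sigma=\int_{\R^d\times\sd}B\,j\big(f^\sigma(v')g^\sigma(v_*'),f^\sigma(v)g^\sigma(v_*)\big)\dd v_*\dd\omega.
\end{gather*}

\begin{proposition}\label{prop:basic}
The following statements hold.
\begin{enumerate}
\item The functions $q^\sigma$ and $f^\sigma\ell^\sigma$ belong to $L^1(\Omega)$, and $\int_{\Do}f^\sigma_t=\int_{\Do}f_0$ for all $t$. For a.e.\ $(x,v)$, the function $\ell^{\sigma\sharp}$ is integrable in time, and $f^{\sigma\sharp}$ is absolutely continuous in time with
\begin{equation}\label{ODE}
\partial_tf^{\sigma\sharp}=q^{\sigma\sharp}-\ell^{\sigma\sharp}f^{\sigma\sharp},\qquad f^{\sigma\sharp}|_{t=0}=f_0.
\end{equation}
\item For $M\ge2$, let $G^\sigma_{t,M}$ be the set of $(x,v)$ for which $|x|$, $|v|$ and $f^{\sigma\sharp}_t(x,v)$ are all at most $M$. Then
\begin{equation}\label{tail}
\int_{\Do\setminus G^\sigma_{t,M}}f^{\sigma\sharp}_t\lesssim\frac1{\log M}.
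\end{equation}
\item We have $\int_{\Do}h^\sigma_t\le4\cD^\sigma(f^\sigma_t)$, so $h^\sigma$ is bounded in $L^1(\Omega)$. Moreover,
\begin{equation}\label{comparison}
\frac{q^\sigma}{1+f^\sigma}\le K\ell^\sigma+\frac{h^\sigma}{\log K}\quad\forall K>1.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\int\jb{v}g^\sigma\dd v\lesssim\|\kappa^\sigma\|_{L^\infty}$ at each $(t,x)$. By \eqref{bdd:Q}, $q^\sigma$ and $f^\sigma\ell^\sigma$ are therefore integrable, with equal integrals over $\Do$ at a.e.\ time. After the shear, \eqref{FBE} becomes \eqref{ODE} in distributions, with right-hand side in $L^1(\Omega)$. Hence $f^{\sigma\sharp}_t=f_0+\int_0^t(q^\sigma-f^\sigma\ell^\sigma)^\sharp$ in $L^1(\Do)$ for every $t$, and mass is conserved. We use the representative of $f^\sigma$ given by this formula. Finally, $\ell^\sigma\in L^1(\Omega_R)$ for every $R$ by Lemma~\ref{lem:bilinear}.

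(2) Apply Chebyshev's inequality to \eqref{hyp:1}, noting that $\int|x|^2f^{\sigma\sharp}_t=\int|x-tv|^2f^\sigma_t\lesssim1$.

(3) The first claim is Jensen's inequality for $j$ and the probability measure $\kappa^\sigma(x-x_*)\dd x_*$. For $a,b\ge0$ we have $a\le Kb+j(a,b)/\log K$, because $j(a,b)\ge(a-b)\log K$ when $a>Kb$. Integrating this against $B\dd v_*\dd\omega$ gives $q^\sigma\le Kf^\sigma\ell^\sigma+h^\sigma/\log K$, which implies \eqref{comparison}.
\end{proof}

\section{Compactness results for the collision terms}\label{sec:cmpt}
The aim of this section is the following theorem.

\begin{theorem}\label{thm:cmpt}
For every $R>0$, the family $\{q^\sigma\}$ is relatively compact in $L^{1/2}(\Omega_R)$, and the family $\{\ell^\sigma\}$ is relatively compact in $L^1(\Omega_R)$.
\end{theorem}

Let $\cA_M$ be the set of measurable functions $a$ on $\Do$ with $|a|\le M\one_{\{|x|,|v|\le M\}}$. We first approximate the solutions by free flows with data in $\cA_M$, and then prove the theorem for such flows.

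\subsection{Approximation by free flows}
\begin{lemma}\label{lem:approx}
For every $\varepsilon>0$, there exist $M$ and a partition of $[0,T]$ into intervals $I_1,\dots,I_N$, both independent of $\sigma$, and functions $a_i^\sigma,b_i^\sigma\in\cA_{2M}$, such that
\[
\bar f^\sigma=\sum_{i=1}^N\one_{I_i}(t)\,Sa_i^\sigma\quad\text{and}\quad\bar g^\sigma=\sum_{i=1}^N\one_{I_i}(t)\,Sb_i^\sigma
\]
satisfy $\|f^\sigma-\bar f^\sigma\|_X+\|g^\sigma-\bar g^\sigma\|_X\le\varepsilon$ for all $\sigma\in(0,1)$.
\end{lemma}

\begin{proof}
We drop $\sigma$ from $f$, $g$ and $\ell$. Take $M\ge2$ and intervals of length $T/N$. Let $s$ be the left endpoint of $I_i$, and set $a_i=f^\sharp_s\one_{G^\sigma_{s,M}}\in\cA_M$. Since $q^\sigma\ge0$, equation \eqref{ODE} gives for $t\in I_i$
\[
f_t^\sharp\ge a_i\exp\Big(-\int_s^t\ell^\sharp\dd\tau\Big)\ge a_i-M\one_{\{|v|\le M\}}\int_s^t\ell^\sharp\dd\tau.
\]
By \eqref{bdd:L}, it follows that $\int_{\Do}(a_i-f_t^\sharp)^+\le C_M/N$. Mass conservation and \eqref{tail} now give
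\[
\|f_t^\sharp-a_i\|_{L^1(\Do)}=\int_{\Do}(f_s^\sharp-a_i)+2\int_{\Do}(a_i-f_t^\sharp)^+\lesssim\frac1{\log M}+\frac{C_M}N.
\]
Both $f_t^\sharp$ and $a_i$ have uniformly bounded second moments in $v$. By the Cauchy--Schwarz inequality, $\|f-\bar f\|_X^2\lesssim1/\log M+C_M/N$.

Next, set $b_i=a_i*_x(\one_{\{|\cdot|\le M\}}\kappa^\sigma)\in\cA_{2M}$. Since $S$ commutes with convolution in $x$ and $\sigma<1$, we have
\[
\|g-\bar g\|_X\le\|f-\bar f\|_X+\|f\|_X\int_{\{|y|>M\}}\kappa(y)\dd y.
\]
It remains to choose first $M$ and then $N$ large.
\end{proof}

\subsection{Compactness for free flows}
\begin{lemma}\label{lem:free}
For all $M,R>0$, the set $\{Q^+(Sa,Sb)\mid a,b\in\cA_M\}$ is compact in $L^{1/2}(\Omega_R)$, and the set $\{L(Sb)\mid b\in\cA_M\}$ is compact in $L^1(\Omega_R)$.
\end{lemma}

\begin{proof}
On $\Omega_R$ all these functions vanish for $|x|>(1+T)M$, so it suffices to prove compactness in $L^2(\Omega_R)$. The set $\cA_M$ is weakly sequentially compact in $L^2(\Do)$, and $(a-\tilde a)/2\in\cA_M$ for $a,\tilde a\in\cA_M$. By bilinearity, we therefore only need the following statement: if $a_n,b_n\in\cA_M$ and $a_n\rightharpoonup0$ in $L^2(\Do)$, then
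\begin{equation}\label{claim}
Q^+(Sa_n,Sb_n),\quad Q^+(Sb_n,Sa_n),\quad L(Sa_n)\quad\text{tend to $0$ in }L^2(\Omega_R).
\end{equation}

\emph{Step 1: Reduction to averages over subspaces.} Write $v_*=v+y+z$ with $y\in\R\omega$ and $z\in\omega^\perp$. Then $v'=v+y$ and $v_*'=v+z$, so
\[
Q^+(u,w)(v)=\int_{\sd}\int_{\omega^\perp}\int_{\R\omega}B(y+z,\omega)\,u(v+y)\,w(v+z)\dd y\dd z\dd\omega.
\]
In the gain terms of \eqref{claim}, only $|v-v_*|=|v'-v_*'|\le2M$ contributes. In $L(Sa_n)$ on $\Omega_R$, only $|v-v_*|\le M+R$ contributes. We may thus replace $B$ by the bounded, compactly supported kernel $B_0=B\one_{\{|v-v_*|\le2M+R\}}$.

Let $E_\omega$ be one of the three families of subspaces $\R\omega$, $\omega^\perp$ or $\R^d$. For $z\in E_\omega^\perp$, define
\[
Ja(t,x,v,\omega,z)=\int_{E_\omega}B_0(y+z,\omega)\,(Sa)(t,x,v+y)\dd y.
\]
Let $\|Ja\|$ be its $L^2$ norm in all five variables, where integration over $E_\omega^\perp=\{0\}$ means evaluation at $0$. Note that $Ja=0$ for $|z|>2M+R$, and that $|Sb_n|\le M$. By the Cauchy--Schwarz inequality in $(\omega,z)$, the $L^2(\Omega_R)$ norms of the three terms in \eqref{claim} are at most $C_{M,R}\|Ja_n\|$, with $E_\omega=\R\omega$, $\omega^\perp$ and $\R^d$ respectively. It remains to show that $\|Ja_n\|\to0$ in each case.

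\emph{Step 2: The Fourier multiplier.} We have
\[
Ja(t,x+tv,v,\omega,z)=\int_{E_\omega}B_0(y+z,\omega)\,a(x-ty,v+y)\dd y,
\]
which is a convolution in $(x,v)$. With the unitary Fourier transform on $\Do$, Plancherel's theorem gives
\begin{equation}\label{plancherel}
\|Ja\|^2=\int_{\Do}m(\xi,\eta)\,|\hat a(\xi,\eta)|^2\dd\xi\dd\eta,
\end{equation}
where
\[
m(\xi,\eta)=\int_0^T\int_{\sd}\int_{E_\omega^\perp}\Big|\int_{E_\omega}B_0(y+z,\omega)\,e^{iy\cdot(\eta-t\xi)}\dd y\Big|^2\dd z\dd\omega\dd t.
\]
The function $m$ is bounded, and we claim that it tends to $0$ at infinity.

Let $|(\xi_k,\eta_k)|\to\infty$. Passing to a subsequence, we may assume that the directions $(\xi_k,\eta_k)/|(\xi_k,\eta_k)|$ converge to a unit vector $(\xi_\infty,\eta_\infty)$. The vector $\eta_\infty-t\xi_\infty$ is non-zero for all but at most one $t$. Since $d\ge2$, a fixed non-zero vector has a non-zero projection onto $E_\omega$ for a.e.\ $\omega$. Hence, for a.e.\ $(t,\omega)$, the projection of $\eta_k-t\xi_k$ onto $E_\omega$ tends to infinity. The inner integral then tends to $0$ for every $z$, by the Riemann--Lebesgue lemma on $E_\omega$. Dominated convergence gives $m(\xi_k,\eta_k)\to0$, which proves the claim.

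Since $a_n\in\cA_M$ and $a_n\rightharpoonup0$, the functions $\hat a_n$ are uniformly bounded and tend to $0$ pointwise. In \eqref{plancherel}, the integral over any fixed ball therefore tends to $0$. The integral over the complement of a large ball is small uniformly in $n$, since $m$ is small there and $\hat a_n$ is bounded in $L^2$. Thus $\|Ja_n\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cmpt}]
Fix $\varepsilon\in(0,1)$ and take $\bar f^\sigma,\bar g^\sigma$ from Lemma~\ref{lem:approx}. The collision operators are local in time, so
\[
Q^+(\bar f^\sigma,\bar g^\sigma)=\sum_{i=1}^N\one_{I_i}Q^+(Sa_i^\sigma,Sb_i^\sigma),\qquad L(\bar g^\sigma)=\sum_{i=1}^N\one_{I_i}L(Sb_i^\sigma).
\]
By Lemma~\ref{lem:free}, these range in compact subsets of $L^{1/2}(\Omega_R)$ and $L^1(\Omega_R)$ respectively. By Lemma~\ref{lem:bilinear}, their distances from $q^\sigma$ and $\ell^\sigma$ are at most $C_R\varepsilon^{1/2}$ and $C_R\varepsilon$. Hence $\{q^\sigma\}$ and $\{\ell^\sigma\}$ are totally bounded, and both spaces are complete.
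\end{proof}

\section{Convergence results}\label{sec:strong}
We now prove Theorem~\ref{thm:main}. Given $\sigma_n\to0$, we write $f_n,g_n,q_n,\ell_n,h_n$ for the corresponding functions. By Theorem~\ref{thm:cmpt} and a diagonal argument, we may pass to a subsequence such that, for every $R>0$,
\begin{equation}\label{conv}
q_n\to q\ \text{ in }L^{1/2}(\Omega_R),\qquad\ell_n\to\ell\ \text{ in }L^1(\Omega_R),\qquad(q_n,\ell_n)\to(q,\ell)\ \text{ a.e.}
\end{equation}

\subsection{Strong convergence}
The following variant of the dominated convergence theorem is adapted to \eqref{comparison}.

\begin{lemma}\label{lem:DCT}
Let $n_k\to\infty$ and $p_k\to p$ a.e.\ on $\Omega_R$. If $|p_k|\le K\ell_{n_k}+h_{n_k}/\log K$ for all $K>1$, then $p_k\to p$ in $L^1(\Omega_R)$.
\end{lemma}

\begin{proof}
By Fatou's lemma, $p\in L^1(\Omega_R)$. We have
\[
|p_k-p|\le\min\big(|p_k-p|,\,|p|+K\ell\big)+K|\ell_{n_k}-\ell|+\frac{h_{n_k}}{\log K}.
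\]
Dominated convergence and \eqref{conv} give $\limsup_k\|p_k-p\|_{L^1(\Omega_R)}\lesssim1/\log K$. Now let $K\to\infty$.
\end{proof}

\begin{proposition}\label{prop:cauchy}
The sequence $(f_n)$ is Cauchy in $C([0,T];L^1(\Do))$.
\end{proposition}

\begin{proof}
Let $w=\log(1+f_n)-\log(1+f_m)$, which vanishes at $t=0$. By \eqref{ODE}, its derivative along a.e.\ characteristic is
\[
\frac{q_n}{1+f_n}-\frac{q_m}{1+f_m}-\frac{f_n}{1+f_n}\ell_n+\frac{f_m}{1+f_m}\ell_m.
\]
Where $w>0$ we have $f_n>f_m$, and this expression is at most $(q_n-q_m)^+/(1+f_n)+|\ell_n-\ell_m|$. Integrating the derivative of $w^+$, we obtain for $R\ge2$
\[
\sup_{t\in[0,T]}\int_{\R^d\times\{|v|\le R\}}w_t^+\le\int_{\Omega_R}\frac{(q_n-q_m)^+}{1+f_n}+\int_{\Omega_R}|\ell_n-\ell_m|=:\delta_R(n,m).
\]
Along any sequences $n_k,m_k\to\infty$, the first integrand tends to $0$ a.e.\ and is at most $q_{n_k}/(1+f_{n_k})$. Hence \eqref{comparison}, Lemma~\ref{lem:DCT} and \eqref{conv} show that $\delta_R(n,m)\to0$ as $n,m\to\infty$.

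Where $f_n\le R$, the mean value theorem gives $(f_n-f_m)^+\le(1+R)w^+$. Using this on $G^{\sigma_n}_{t,R}$ and \eqref{tail} on its complement, we find
\[
\sup_{t\in[0,T]}\int_{\Do}(f_n^\sharp-f_m^\sharp)^+\le(1+R)\,\delta_R(n,m)+\frac C{\log R}.
\]
The same bound holds with $n$ and $m$ exchanged. We conclude by letting first $n,m\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{The limit equation and the entropy inequality}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in C([0,T];L^1(\Do))$ be the limit given by Proposition~\ref{prop:cauchy}. It is non-negative with initial value $f_0$, and it belongs to $L^\infty([0,T];L^1_{2,2}(\Do))$ by Fatou's lemma. The bound on second moments implies $f_n\to f$ in $X$. Therefore
\[
\|g_n-f\|_X\le\|f_n-f\|_X+\|f*_x\kappa^{\sigma_n}-f\|_X\to0,
\]
and Lemma~\ref{lem:bilinear} identifies $q=Q^+(f,f)$ and $\ell=L(f)$. Passing to a further subsequence, we may assume that $f_n\to f$ and $g_n\to f$ a.e.\ on $\Omega$.

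\emph{The equation.} Let $\beta$ be as in Definition~\ref{def:sols}. After multiplying it by a constant, we have $|\beta'(r)|\le1/(1+r)$. The chain rule in \eqref{ODE} gives, in distributions,
\[
(\partial_t+v\cdot\nabla_x)\beta(f_n)=\beta'(f_n)q_n-\beta'(f_n)f_n\ell_n.
\]
Since $\beta$ is Lipschitz, $\beta(f_n)\to\beta(f)$ in $L^1(\Omega)$. The two terms on the right converge a.e.\ to $\beta'(f)q$ and $\beta'(f)f\ell$. In absolute value they are bounded by $q_n/(1+f_n)$ and $\ell_n$. By \eqref{comparison} and Lemma~\ref{lem:DCT}, they converge in $L^1(\Omega_R)$ for every $R$. This proves \eqref{renorm}, and the choice $\beta(r)=\log(1+r)$ gives the required local integrability.

\emph{The entropy inequality.} Fix $t\in[0,T]$. Proposition~\ref{prop:H} and Proposition~\ref{prop:basic}(3) give
\begin{equation}\label{ineq:Hn}
\cH(f_n(t))+\frac14\int_0^t\int_{\Do}h_n\le\cH(f_0).
\end{equation}
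The collision map preserves null sets, so both arguments of $j$ in the definition of $h_n$ converge for a.e.\ $(s,x,v,v_*,\omega)$. Since $j$ is non-negative and lower semicontinuous, Fatou's lemma yields
\[
\int_0^t\cD(f_s)\dd s\le\liminf_{n\to\infty}\frac14\int_0^t\int_{\Do}h_n.
\]
Let $W=\jb{x}+\jb{v}$. Then $r\log r+Wr+e^{-W}\ge0$ for $r\ge0$, and $\int Wf_n(t)\to\int Wf_t$ by the bound on second moments. Fatou's lemma thus also gives $\cH(f_t)\le\liminf_n\cH(f_n(t))$. Now \eqref{ineq:H} follows from \eqref{ineq:Hn}.
\end{proof}

\appendix
\section{Entropy identity}
Theorem~\ref{thm:main} does not assume that $f^\sigma$ satisfies an entropy inequality, so we prove one here. Truncating the logarithm is the usual method, see \cite{Lu99} for the homogeneous equation. The formula \eqref{cov} below is a version of the change of variables $v\mapsto v'$ from \cite{ADVW00}.

\begin{proposition}\label{prop:H}
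Let $\sigma\in(0,1)$, and let $f$ be a weak solution of \eqref{FBE} satisfying \eqref{hyp:1}. Then
\[
\cH(f_t)-\cH(f_0)=-\int_0^t\cD^\sigma(f_s)\dd s\quad\forall t\in[0,T].
\]
\end{proposition}

\begin{proof}
Proposition~\ref{prop:basic}(1) applies, since its proof uses only \eqref{hyp:1}. In this proof we write $f'=f(x,v')$, $f_*=f(x_*,v_*)$ and $f_*'=f(x_*,v_*')$. On $(0,t)\times\R^{4d}\times\sd$ we use the measure
\[
\dd\lambda=\kappa^\sigma(x-x_*)B(v-v_*,\omega)\dd s\dd x\dd x_*\dd v\dd v_*\dd\omega.
\]
Products with the factor $ff_*$ are set to $0$ where $ff_*=0$.

\emph{Step 1: We have $\int ff_*\log^+(f'/f)\dd\lambda<\infty$.} Let $Pz=z-\jb{z,\omega}\omega$ and $\gamma=|Pz|/|z|$, the sine of the angle between $z$ and $\omega$. As $d\ge2$, the integral $\int_{\sd}\log(1/\gamma)\dd\omega$ is a finite constant. Moreover, for Borel $\psi\ge0$,
\begin{equation}\label{cov}
\int_{\R^d\times\sd}\gamma^d\,\psi(Pz)\dd z\dd\omega=|\sd|\int_{\R^d}\psi(z)\dd z.
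\end{equation}
Indeed, neither side changes when $\psi$ is composed with a rotation, so we may average over rotations and take $\psi$ radial. Then $\psi(Pz)=\psi(\gamma z)$, and \eqref{cov} follows from the substitution $r\mapsto\gamma r$ in polar coordinates.

Fix $(s,x,v_*)$, and let $z=v-v_*$ and $p(z)=f_s(x,v_*+z)$. Then $f=p(z)$ and $f'=p(Pz)$. We apply the inequality
\[
a\log^+(b/a)\le\theta b+a\log(1/\theta),\quad 0<\theta\le1,
\]
with $\theta=\gamma^{d+1}$. Since $\gamma\jb{z}\le\jb{Pz}$, this gives
\[
\jb{z}f\log^+(f'/f)\le\gamma^d\jb{Pz}\,p(Pz)+(d+1)\log(1/\gamma)\,\jb{z}\,p(z).
\]
By \eqref{cov}, we obtain
\[
\int_{\R^d\times\sd}B\,f\log^+(f'/f)\dd v\dd\omega\lesssim\int_{\R^d}\jb{v-v_*}f\dd v.
\]
We multiply by $\kappa^\sigma(x-x_*)f_*$ and integrate in the remaining variables. The result is finite, because $\kappa^\sigma$ is bounded and \eqref{hyp:1} holds.

\emph{Step 2: Truncation.} Let $\phi_k(r)=\max(-k,\min(\log r,k))$ and $\Phi_k(r)=\int_0^r\phi_k$. The chain rule in \eqref{ODE} and the collision map give
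\[
\int_{\Do}\Phi_k(f_t)-\int_{\Do}\Phi_k(f_0)=\int ff_*\big(\phi_k(f')-\phi_k(f)\big)\dd\lambda.
\]
We have $\Phi_k(r)\to r\log r-r$ and $|\Phi_k(r)|\le r|\log r|+r$. By dominated convergence and mass conservation, the left-hand side tends to $\cH(f_t)-\cH(f_0)$, which is finite. Where $f>0$, the positive and negative parts of $\phi_k(f')-\phi_k(f)$ increase to those of $\log(f'/f)$. By Step 1 and monotone convergence, $ff_*\log(f'/f)$ is $\lambda$-integrable and
\[
\cH(f_t)-\cH(f_0)=\int ff_*\log\frac{f'}f\dd\lambda.
\]

\emph{Step 3: Symmetrisation.} The measure $\lambda$ is invariant under the exchange of $(x,v)$ and $(x_*,v_*)$, and under the collision map. Using these two symmetries in turn, the last integral equals
\[
\frac12\int ff_*\log\frac{f'f_*'}{ff_*}\dd\lambda=-\frac14\int j(f'f_*',ff_*)\dd\lambda=-\int_0^t\cD^\sigma(f_s)\dd s.\qedhere
\]
\end{proof}

\begin{remark}
Proposition~\ref{prop:H} shows that hypothesis \eqref{hyp:2} follows from \eqref{hyp:1}. Also, the only properties of $\kappa$ used in this article are that it is a bounded, even probability density, so Theorem~\ref{thm:main} holds for every such kernel.
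\end{remark}

\end{document}
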